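# Quadratic covariation of arbitrary noncommutative martingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that any two square-integrable martingales on tracial von Neumann algebras have a quadratic covariation: the quadratic Riemann sums converge in $L^1$ norm, uniformly in time. This removes the approximability hypothesis from the theorem of Jekel, Kemp, and Nikitopoulos, and it shows that the bracket of Junge and Perrin does not depend on an ultrafilter. Neither square integrability nor the remaining hypothesis on the bilinear integrand can be dropped. We apply the result to Burkholder–Davis–Gundy inequalities for $1<p<\infty$ and to an Itô formula for noncommutative semimartingales with jumps.

**Keyphrases:** noncommutative martingale, quadratic covariation, stochastic integral, Skorokhod reflection, Itô's formula

## 1. Introduction

Since the work of Kunita–Watanabe [KW] and Doléans-Dade–Meyer [DM], stochastic calculus has rested on a theorem that requires no continuity. For any two semimartingales $X$ and $Y$, the sums $\sum\Delta X\,\Delta Y$ converge in probability as the mesh of the partition tends to zero. Their limit corrects the product rule, controls moments through the Burkholder–Davis–Gundy (BDG) inequalities, and drives the second-order term of Itô's formula.

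In tracial von Neumann algebras, quadratic variations were first computed for particular processes, such as free Brownian motion [BS] and free Lévy processes [An1, An2]. Łuczak [Łu] treated $L^p$-martingales, $p>2$, satisfying an analog of almost sure continuity. For general martingales, Junge and Perrin [JP] defined a bracket as a weak limit along an ultrafilter and built a theory of Hardy spaces on it. They proved that the resulting norms are independent of the ultrafilter up to equivalence, and they deferred the question of whether the bracket itself is.

The closest work to ours is that of Jekel, Kemp, and Nikitopoulos [JKN1]. They proved norm convergence of $\sum\Lambda[\Delta X,\Delta Y]$ for general adapted bilinear integrands $\Lambda$, provided that the martingale parts of $X$ and $Y$ are $L^2$-limits of martingales that are continuous in operator norm. They also showed that the free Poisson process fails this condition. Their Itô formula assumes operator-norm continuity outright. The sequel [JKN2] develops $L^p$-valued integration and extends their BDG inequalities by way of a class of "measured" processes. Here we show that quadratic covariation exists with no such restriction.

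Sections 1.1 and 1.2 describe the method and the results, and Section 2 fixes notation. Section 3 proves two approximation theorems for processes. We use them to construct stochastic integrals in Section 4 and quadratic covariations in Section 5, which also contains the BDG inequalities and the counterexamples. Section 6 is devoted to Itô's formula.

### 1.1. Philosophy of the approach

Classical proofs use stopping times or the left limits of sample paths, and neither is at our disposal. However, a real function on a compact interval has one-sided limits everywhere exactly when it is a uniform limit of functions of bounded variation. For classical martingales, Pisier and Xu [PX1] quantified this through real interpolation. Łochowski [Ło] constructed adapted approximants by Skorokhod reflection in a short interval and used them for stochastic integration.

We carry out the reflection in a small operator-norm ball. For every self-adjoint $L^2$-martingale $M$ and every $\varepsilon>0$, it produces an adapted process $V$ with

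$$\sup_t\|M(t)-V(t)\|_\infty\le\varepsilon,\qquad \sup_\pi\sum_{s\in\pi}\|\Delta_sV\|_1\le\frac{\|M(T)-M(0)\|_2^2}{2\varepsilon}.\tag{1.1}$$

A second approximation replaces $V$ by a combination of bounded increasing functions. For these, signed sums of the differences between successively refined Riemann sums grow at most logarithmically in the number of terms. Since noncommutative $L^1$ has cotype 2, the Riemann sums must converge.

### 1.2. Summary of main results

Throughout, $\mathcal A,\mathcal B,\mathcal C$ are filtered $\mathrm W^*$-probability spaces with time interval $[0,T]$. In each of them, $\mathbb E$ denotes the faithful normal tracial state and $\mathbb E_t$ the conditional expectation at time $t$. For a partition $\pi$ of $[0,T]$ and $s\in\pi$, let $s_-$ be the preceding point, with $0_-=0$. Write $\Delta_sX=X(s)-X(s_-)$ and $X^t=X(\cdot\wedge t)$.

We use the integrands of [JKN1]. Multilinear means real-multilinear, and $\|\cdot\|_{p_1,\dots,p_k;p}$ is the norm of a map $L^{p_1}\times\dots\times L^{p_k}\to L^p$. Let $\mathbb B_k$ be the space of $k$-linear maps between the algebras for which

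$$|||\Lambda|||:=\sup\Big\{\|\Lambda\|_{p_1,\dots,p_k;p}:\ p,p_i\in[1,\infty],\ \sum_i\tfrac1{p_i}=\tfrac1p\Big\}<\infty .$$

A linear map $H$ is **$t$-adapted** if $\mathbb E_uH=H\mathbb E_u$ for all $u\ge t$. A bilinear map $\Lambda$ is $t$-adapted if $\mathbb E_u\Lambda[x,y]=\Lambda[\mathbb E_ux,\mathbb E_uy]$ whenever $u\ge t$ and either $x=\mathbb E_ux$ or $y=\mathbb E_uy$. A map-valued process is adapted if its value at each time $t$ is $t$-adapted.

**Theorem 1.1 (Quadratic covariation).** *Let $X\colon[0,T]\to L^2(\mathcal A)$ and $Y\colon[0,T]\to L^2(\mathcal B)$ be right-continuous. Suppose each is the sum of an $L^2$-martingale and an adapted process of bounded variation in $L^2$. Let $\Lambda\colon[0,T]\to\mathbb B_2(\mathcal A\times\mathcal B;\mathcal C)$ be adapted and $\|\cdot\|_{2,2;1}$-continuous. Then*

$$\int_0^t\Lambda[dX,dY]:=\lim_{|\pi|\to0}\sum_{s\in\pi}\Lambda(s_-)[\Delta_sX^t,\Delta_sY^t]$$

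*exists in $L^1(\mathcal C)$, uniformly in $t$. The limit is adapted and has bounded variation in $L^1$. If the summands of $X$ and $Y$ are $L^2$-continuous, then it is $L^1$-continuous and depends only on the martingale parts.*

The quadratic covariation theorem in [JKN1, §1.2] concerns the continuous case and has two hypotheses: (i) $\Lambda(t)\in\mathbb B_2$, and (ii) the approximability condition described above. Theorem 1.1 removes (ii). It is a special case of Theorem 5.2, which also covers all bounded semimartingales and many integrands that are nowhere continuous.

The remaining assumptions are needed. By Example 5.5, hypothesis (i) cannot be dropped, even for Brownian motion, and it cannot be weakened by omitting the endpoint exponents. By Example 5.6, a martingale that lies in $L^p$ for every $p<2$ need not have a quadratic variation, even in measure.

For a martingale $M$, put

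$$c_\pi(M)=|M(0)|^2+\sum_{s\in\pi}|\Delta_sM|^2,\qquad c(M)=\lim_\pi c_\pi(M),\qquad N_p(M)=\|c(M)\|_{p/2}^{1/2}.$$

Here $\lim_\pi$ is taken along refinement. Theorem 5.2 shows that $c(M)$ exists in $L^1$ for every $L^2$-martingale. In particular, all the ultrafilter brackets of [JP] coincide with it.

**Theorem 1.2 (BDG inequalities).**

*(i) Let $2\le p<\infty$, and let $\alpha_p,\beta_p$ be the constants in the discrete inequalities of [PX2]. Every $L^2$-martingale $M$ satisfies*

$$\alpha_p^{-1}\max\{N_p(M),N_p(M^*)\}\le\|M(T)\|_p\le\beta_p\max\{N_p(M),N_p(M^*)\},$$

*where infinite values are allowed. If these quantities are finite, then $c_\pi(M)$ converges in $L^{p/2}$.*

*(ii) Let $1<p<2$. Every $L^p$-martingale $M$ satisfies*

$$\|M(T)\|_p\simeq_p\inf\{N_p(Y)+N_p(Z^*)\}.$$

*The infimum runs over decompositions $M=Y+Z$ into $L^p$-martingales for which $c_\pi(Y)$ and $c_\pi(Z^*)$ converge in $L^{p/2}$.*

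Inequalities of this form for the Hardy spaces defined by ultrafilters are due to Junge and Perrin. What is new is that they hold for actual limits of square functions.

The second application is Itô's formula. A bounded semimartingale is an operator-norm bounded process that is the sum of an $L^2$-martingale and an adapted process of bounded variation in $L^1$.

**Theorem 1.3 (Itô's formula with jumps).** *Assume one of the following.*

*(i) $X$ is a bounded self-adjoint semimartingale, and $F$ is a tracial noncommutative $C^2$ function in the sense of [JLS] or the operator function of some $f\in NC^2(\mathbb R)$ in the sense of [Ni].*

*(ii) $X$ is self-adjoint and as in Theorem 1.1, and $F(x)=\int e^{i\xi x}\mu(d\xi)$ with $\int(1+\xi^2)\,|\mu|(d\xi)<\infty$.*

*Then*

$$F(X(t))=F(X(0))+\int_0^tDF(X_-)[dX]+\frac12\int_0^tD^2F(X_-)[dX,dX]+J(t).$$

*Both integrals are $L^1$-limits of left-endpoint sums. The term $J$ is a sum over jumps in the sense of (6.3), and it vanishes if $X$ is jump-free.*

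The general statement, Theorem 6.3, also contains the Itô formula of [JKN1, §1.2].

## 2. Preliminaries

For a process $X$ and $p\in\{1,2\}$, write

$$|X|_\infty=\sup_t\|X(t)\|_\infty,\qquad v_p(X)=\sup_\pi\Big(\sum_{s\in\pi}\|\Delta_sX\|_p^p\Big)^{1/p}.$$

We call $X$ **bounded** if $|X|_\infty<\infty$. For an $L^2$-martingale, orthogonality gives $v_2(M)=\|M(T)-M(0)\|_2$. Our Riemann sums are

$$S_\pi(H,X)(t)=\sum_{s\in\pi}H(s_-)[\Delta_sX^t],\qquad Q_\pi(\Lambda;X,Y)(t)=\sum_{s\in\pi}\Lambda(s_-)[\Delta_sX^t,\Delta_sY^t].$$

Unless stated otherwise, **convergence** means convergence in the Banach space $\mathcal L=\ell^\infty([0,T];L^1)$, with partitions directed by inclusion. The limits are denoted $\int H_-[dX]$ and $\int\Lambda_-[dX,dY]$. We repeatedly use that a net converges if it can be approximated, uniformly in $\pi$, by convergent nets.

We quote three facts.

- **(F1)** Noncommutative $L^1$ has cotype 2 [TJ]. In particular, there is a universal $K_0$ with $(\sum_k\|z_k\|_1^2)^{1/2}\le K_0\max_{\epsilon_k=\pm1}\|\sum_k\epsilon_kz_k\|_1$.
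- **(F2)** Taking the normal part is a positive linear projection of $\mathcal A^*$ onto $\mathcal A_*=L^1(\mathcal A)$ [Ta, §III.2].
- **(F3)** If $H\colon[0,T]\to\mathbb B_1$ is adapted and $M$ is an $L^2$-martingale, then $S_\pi(H,M)$ is an $L^2$-martingale with orthogonal summands [JKN1, §4.2]. Hence $\|S_\pi(H,M)(t)\|_2\le\sup_s\|H(s)\|_{2;2}\,v_2(M)$.

**Definition 2.1.** A process $\Lambda\colon[0,T]\to\mathbb B_k$ is **tame** if

$$\sup_t|||\Lambda(t)|||<\infty\quad\text{and}\quad w(\Lambda):=\sup_\pi\sum_{s\in\pi}\|\Delta_s\Lambda\|_{\infty,\dots,\infty;1}<\infty.$$

A linear process is **admissible** if it is a uniform $|||\cdot|||$-limit of adapted tame processes. A bilinear process is admissible if it is a uniform $\|\cdot\|_{2,2;1}$-limit of adapted tame processes.

Adapted $\mathbb B_2$-valued step functions are tame, so the integrand in Theorem 1.1 is admissible.

Continuity in time is needed only to pass from refinement to mesh.

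**Lemma 2.2.** *Suppose $\sup_t\|\Lambda(t)\|_{2,2;1}<\infty$ and $X,Y$ are $L^2$-bounded and $L^2$-right-continuous. If $Q_\pi(\Lambda;X,Y)$ converges, then it converges to the same limit as $|\pi|\to0$.*

*Proof.* It suffices to show that $Q_{\pi\cup\pi_0}-Q_\pi\to0$ as $|\pi|\to0$ for each fixed $\pi_0$. For small mesh, each interval $[s_-,s]$ of $\pi$ contains at most one point $u\in\pi_0$. Put $x=X^t(u)-X^t(s_-)$ and $x'=X^t(s)-X^t(u)$, and define $y,y'$ likewise. Inserting $u$ changes the sum by

$$(\Lambda(u)-\Lambda(s_-))[x',y']-\Lambda(s_-)[x',y]-\Lambda(s_-)[x,y'].$$

By right-continuity at $u$, both $x'$ and $y'$ tend to zero in $L^2$, uniformly in $t$. There are only finitely many $u$. ∎

## 3. Noncommutative processes

### 3.1. Semimartingales

**Definition 3.1.** A **semimartingale** is a process $X=M+A$, where $M$ is an $L^2$-martingale and $A$ is an adapted $L^1$-valued process with $v_1(A)<\infty$. An **$L^2$-semimartingale** is an $L^2$-valued semimartingale $X$ for which there are bounded semimartingales $X_n$ with $v_2(X-X_n)\to0$.

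Thus semimartingales are the $(L^2,L^1)$-decomposable processes of [JKN1] with the continuity requirement removed.

**Lemma 3.2.** *The $L^2$-semimartingales form a vector space on which $v_2$ is finite. It contains all bounded semimartingales, all $L^2$-martingales, and all adapted processes of bounded variation in $L^2$.*

*Proof.* If $X=M+A$ is bounded, then

$$\|\Delta_sX\|_2^2\le\|\Delta_sX\|_2\|\Delta_sM\|_2+2|X|_\infty\|\Delta_sA\|_1.$$

Hence $v_2(X)^2\le v_2(M)^2+4|X|_\infty v_1(A)$, which gives the first assertion. An $L^2$-martingale is approximated by approximating its terminal value in $L^2$ by elements of $\mathcal A_T$.

Let $A$ be adapted with total $L^2$-variation $W<\infty$. We may assume that $A$ is self-adjoint. Put $g_R(\lambda)=\max\{-R,\min\{\lambda,R\}\}$. The map $x\mapsto g_R(x)$ is the nearest-point projection of $L^2_{\rm sa}$ onto the operator-norm ball of radius $R$, so it is 1-Lipschitz. Therefore $g_R(A)$ is a bounded semimartingale. The range of $A$ is totally bounded in $L^2$, so $\eta_R:=\sup_t\|A(t)-g_R(A(t))\|_2\to0$. Finally, $v_2(A-g_R(A))^2\le4\eta_RW$. ∎

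### 3.2. Two approximation theorems

**Theorem 3.3 (Uniform approximation).** *For every self-adjoint $L^2$-martingale $M$ and every $\varepsilon>0$, there is an adapted self-adjoint process $V$ satisfying (1.1). Consequently, for every semimartingale $X$ and every $\varepsilon>0$, there is an adapted $V$ with $|X-V|_\infty\le\varepsilon$ and $v_1(V)<\infty$. If $X$ is self-adjoint, $V$ can be taken self-adjoint.*

*Proof.* Fix a partition $\pi$. With $g_\varepsilon$ as above, define recursively

$$Z_\pi(0)=0,\qquad W_s=Z_\pi(s_-)+\Delta_sM,\qquad Z_\pi(s)=g_\varepsilon(W_s)\qquad(0<s\in\pi).$$

Then $Z_\pi(s)\in\mathcal A_s$ has norm at most $\varepsilon$, and $\Delta_s(M-Z_\pi)=W_s-g_\varepsilon(W_s)$. For real $\lambda$,

$$g_\varepsilon(\lambda)^2+2\varepsilon|\lambda-g_\varepsilon(\lambda)|\le\lambda^2.$$

Apply this to $W_s$ and take the trace. Since $\Delta_sM$ is orthogonal to $Z_\pi(s_-)$, we get

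$$\|Z_\pi(s)\|_2^2+2\varepsilon\|\Delta_s(M-Z_\pi)\|_1\le\|W_s\|_2^2=\|Z_\pi(s_-)\|_2^2+\|\Delta_sM\|_2^2.$$

Summing over $s$ gives

$$2\varepsilon\sum_{s\in\sigma}\|\Delta_s(M-Z_\pi)\|_1\le\|M(T)-M(0)\|_2^2\tag{3.1}$$

for $\sigma=\pi$. By the triangle inequality, (3.1) holds for every partition $\sigma\subseteq\pi$, with increments taken along $\sigma$.

Set $Z_\pi=0$ off $\pi$. By Tychonoff's theorem, a subnet of $(Z_\pi)$ converges weak\* at every time to an adapted self-adjoint $Z$ with $|Z|_\infty\le\varepsilon$. The $L^1$ norm is weakly lower semicontinuous, so (3.1) holds for $Z$ and every $\sigma$. Take $V=M-Z$.

For $X=M+A$, approximate the real and imaginary parts of $M$ and add $A$. If $X$ is self-adjoint, take the real part of the result. ∎

Let $\mathcal D=\mathcal D(\mathcal A)$ be the complex span of the increasing functions $[0,T]\to\mathcal A_{\rm sa}$. Its members need not be adapted. Every $D\in\mathcal D$ is bounded, has $v_1(D)<\infty$, and satisfies

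$$u(D):=\sup\Big\{\Big\|\sum_{s\in\pi}\epsilon_s\Delta_sD\Big\|_\infty:\ \pi\text{ a partition},\ \epsilon_s\in[-1,1]\Big\}<\infty.\tag{3.2}$$

Indeed, if $D$ is increasing, the sum lies between $-(D(T)-D(0))$ and $D(T)-D(0)$.

**Theorem 3.4 (Approximation in variation).** *If $V\colon[0,T]\to L^1(\mathcal A)$ and $v_1(V)<\infty$, then there are $D_n\in\mathcal D$ with $v_1(V-D_n)\to0$.*

*Proof.* We may assume that $V$ is self-adjoint and $V(0)=0$. The functions $B_\pi(t)=\sum_{s\in\pi}|\Delta_sV^t|$ are uniformly bounded in $L^1(\mathcal A)\subseteq\mathcal A^*$. If $r<t$ both belong to $\pi$, then

$$\pm(V(t)-V(r))\le B_\pi(t)-B_\pi(r).$$

Take a pointwise weak\* cluster point in $\mathcal A^*$ and then its normal part, using (F2). This gives $B\colon[0,T]\to L^1(\mathcal A)$, with $B(0)=0$, satisfying the same inequalities for all $r<t$. So $V=\frac12(B+V)-\frac12(B-V)$ is a difference of increasing functions, and we may assume that $V$ itself is increasing.

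Let $e=1_{[0,n]}(V(T))$ and $D_n=eVe$. Then $D_n$ is increasing and $0\le D_n\le n$. For positive $b\in L^1$,

$$\|b-ebe\|_1\le2\|b(1-e)\|_1\le2\,\mathbb E[b]^{1/2}\,\mathbb E[b(1-e)]^{1/2}.$$

Apply this to the increments of $V$ and use the Cauchy–Schwarz inequality:

$$v_1(V-D_n)\le2\,\mathbb E[V(T)]^{1/2}\,\mathbb E[V(T)(1-e)]^{1/2}\longrightarrow0.\qquad∎$$

## 4. Stochastic integrals

### 4.1. Stieltjes integrals

Let $\mathcal V$ be a real normed space and $D\colon[0,T]\to\mathcal V$ a bounded function. Define

$$\gamma_n(D)=\sup\Big\|\sum_{k=1}^n\epsilon_k\big(D(b_k)-D(a_k)\big)\Big\|_{\mathcal V},$$

where the supremum runs over signs $\epsilon_k$ and times $a_1\le b_1\le a_2\le\dots\le b_n$.

**Lemma 4.1.** *Let $G\colon[0,T]\to B(\mathcal V;L^1(\mathcal C))$ have total variation $W<\infty$ in operator norm. Then*

$$\|S_\pi(G,D)\|_{\mathcal L}\le2(\|G(0)\|+W)\sup_t\|D(t)\|_{\mathcal V}.\tag{4.1}$$

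*If $\gamma_n(D)=o(\sqrt n)$, then $S_\pi(G,D)$ converges.*

*Proof.* Write $S_\pi=S_\pi(G,D)$, and let $\pi_0\subseteq\dots\subseteq\pi_n$ be partitions. For $r\in\pi_n$, put $r_k=\min\{s\in\pi_k:s\ge r\}$, so that $r_0\ge r_1\ge\dots\ge r_n=r$. Expanding $G$ into its increments along $\pi_n$ gives

$$S_{\pi_k}(t)=G(0)[D(t)-D(0)]+\sum_{r\in\pi_n}\Delta_rG\,[D(t)-D(r_k\wedge t)].$$

This proves (4.1). It also shows that, for any times $t_1,\dots,t_n$,

$$z_k:=S_{\pi_k}(t_k)-S_{\pi_{k-1}}(t_k)=\sum_{r\in\pi_n}\Delta_rG\,[D(r_{k-1}\wedge t_k)-D(r_k\wedge t_k)].$$

Fix $r$. The interval $[r_k\wedge t_k,\,r_{k-1}\wedge t_k]$ is either a point or a subinterval of $[r_k,r_{k-1}]$. These intervals therefore have disjoint interiors, and $\|\sum_k\epsilon_kz_k\|_1\le W\gamma_n(D)$ for all signs. By (F1),

$$\Big(\sum_{k=1}^n\|z_k\|_1^2\Big)^{1/2}\le K_0W\gamma_n(D).$$

Suppose $(S_\pi)$ is not Cauchy. Then there is a $\delta>0$ such that every $\pi$ has a refinement $\pi'$ with $\|S_{\pi'}-S_\pi\|_{\mathcal L}>\delta$. For each $n$, we can thus arrange that $\|z_k\|_1>\delta$ for all $k\le n$. This gives $\delta\sqrt n\le K_0W\gamma_n(D)$ for all $n$, a contradiction. ∎

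**Proposition 4.2.** *Let $H$ be a tame linear process, not necessarily adapted. If $v_1(X)<\infty$, or if $X$ is a semimartingale, then $S_\pi(H,X)$ converges.*

*Proof.* For $X\in\mathcal D$, apply Lemma 4.1 with $\mathcal V=\mathcal A$, noting that $\gamma_n(X)\le u(X)$. The bound

$$\|S_\pi(H,X)\|_{\mathcal L}\le\sup_t\|H(t)\|_{1;1}\,v_1(X)\tag{4.2}$$

and Theorem 3.4 extend convergence to all $X$ with $v_1(X)<\infty$. The bound (4.1) and Theorem 3.3 then extend it to semimartingales. ∎

### 4.2. Integration against semimartingales

**Theorem 4.3.** *If $H$ is an admissible linear process and $X$ is a semimartingale, then $S_\pi(H,X)$ converges, and its limit $\int H_-[dX]$ is a semimartingale.*

*Proof.* Write $X=M+A$. By (F3) and (4.2), every adapted linear process $G$ satisfies

$$\|S_\pi(G,X)\|_{\mathcal L}\le\sup_t|||G(t)|||\,\big(v_2(M)+v_1(A)\big).$$

Apply this to $G=H-H_n$, where the $H_n$ are adapted tame approximants of $H$. Convergence then follows from Proposition 4.2.

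The martingales $S_\pi(H,M)$ are uniformly bounded in $L^2$, and the adapted processes $S_\pi(H,A)$ have uniformly bounded $v_1$. Both properties pass to limits in $\mathcal L$. ∎

## 5. Quadratic covariation

### 5.1. Construction

We pass from linear to quadratic sums through the discrete product rule. Give $\mathcal V=\mathcal A\otimes_{\mathbb R}\mathcal B$ the projective norm. A tame bilinear process $\Lambda$ is then a function of bounded variation into $B(\mathcal V;L^1(\mathcal C))$. For bounded $X$ and $Y$, bilinearity gives

$$S_\pi(\Lambda,X\otimes Y)=Q_\pi(\Lambda;X,Y)+S_\pi(\Lambda[\cdot,Y],X)+S_\pi(\Lambda[X,\cdot],Y).\tag{5.1}$$

To handle the left side, we use the dyadic decomposition from the Rademacher–Menshov theorem.

**Lemma 5.1.** *If $X\in\mathcal D(\mathcal A)$ and $Y\in\mathcal D(\mathcal B)$, then $\gamma_n(X\otimes Y)=O(\log n)$.*

*Proof.* Take signs and times as in the definition of $\gamma_n$. Put $x_k=\epsilon_k(X(b_k)-X(a_k))$ and $y_k=\epsilon_k(Y(b_k)-Y(a_k))$. We must bound

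$$\sum_kx_k\otimes Y(b_k)+\sum_kX(a_k)\otimes y_k.$$

The two sums are treated alike, so consider the first. Set $b_0=0$ and $L=1+\lfloor\log_2n\rfloor$. For $0\le j<L$ and $l\ge0$ with $(2l+1)2^j\le n$, define

$$z_{j,l}=\sum_{\substack{(2l+1)2^j\le k<(2l+2)2^j\\ k\le n}}x_k,\qquad w_{j,l}=Y(b_{(2l+1)2^j})-Y(b_{2l\cdot2^j}).$$

Telescoping $Y(b_k)-Y(0)$ along the binary digits of $k$ yields

$$\sum_kx_k\otimes Y(b_k)=\Big(\sum_kx_k\Big)\otimes Y(0)+\sum_{j<L}\sum_lz_{j,l}\otimes w_{j,l}.$$

For fixed $j$, the inner sum is the average over signs $\delta_l$ of $(\sum_l\delta_lz_{j,l})\otimes(\sum_l\delta_lw_{j,l})$. By (3.2), its norm is at most $u(X)u(Y)$. The total is at most $u(X)(|Y|_\infty+Lu(Y))$. ∎

**Theorem 5.2.** *Let $X,Y$ be $L^2$-semimartingales and $\Lambda$ an admissible bilinear process. Then $Q_\pi(\Lambda;X,Y)$ converges to an adapted process, and*

$$v_1\Big(\int\Lambda_-[dX,dY]\Big)\le\sup_t\|\Lambda(t)\|_{2,2;1}\,v_2(X)\,v_2(Y).$$

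*If $X$ and $Y$ are $L^2$-right-continuous, the convergence also holds as $|\pi|\to0$.*

*Proof.* In the first three steps, $\Lambda$ is adapted and tame, and $K=\sup_t|||\Lambda(t)|||$. If $Y$ is bounded and $v_1(Y)<\infty$, then $\Lambda[\cdot,Y]$ is tame, because

$$|||\Lambda(t)[\cdot,y]|||\le K\|y\|_\infty,\qquad w(\Lambda[\cdot,Y])\le w(\Lambda)|Y|_\infty+Kv_1(Y).\tag{5.2}$$

It is adapted if $Y$ is. The same holds with the two arguments exchanged.

*Step 1: $X,Y\in\mathcal D$.* The left side of (5.1) converges by Lemmas 4.1 and 5.1. The last two terms converge by Proposition 4.2. Hence $Q_\pi$ converges.

*Step 2: $X,Y$ bounded with finite $v_1$.* We have

$$\|Q_\pi(\Lambda;X,Y)\|_{\mathcal L}\le2K\min\{|X|_\infty v_1(Y),\ v_1(X)|Y|_\infty\}.\tag{5.3}$$

First keep $X\in\mathcal D$ fixed and approximate $Y$ using Theorem 3.4. Then keep the bounded process $Y$ fixed and approximate $X$. It follows that $Q_\pi$ converges. By (5.1) and Proposition 4.2, so does $S_\pi(\Lambda,X\otimes Y)$.

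*Step 3: $X,Y$ bounded semimartingales.* By Theorem 3.3, $X$ and $Y$ are uniform operator-norm limits of bounded adapted processes $X_n,Y_n$ with finite $v_1$. Then $X_n\otimes Y_n\to X\otimes Y$ uniformly in $\mathcal V$. By Step 2 and (4.1), the left side of (5.1) converges.

By (5.2), the adapted tame processes $\Lambda[\cdot,Y_n]$ converge uniformly to $\Lambda[\cdot,Y]$, which is therefore admissible. So is $\Lambda[X,\cdot]$. By Theorem 4.3, the last two terms of (5.1) converge. Hence $Q_\pi$ converges.

*Step 4: the general case.* The Cauchy–Schwarz inequality gives

$$\sum_{s\in\pi}\big\|\Lambda(s_-)[\Delta_sX^t,\Delta_sY^t]\big\|_1\le\sup_s\|\Lambda(s)\|_{2,2;1}\,v_2(X)\,v_2(Y).\tag{5.4}$$

By trilinearity and Lemma 3.2, convergence extends from Step 3 to admissible $\Lambda$ and $L^2$-semimartingales $X,Y$.

Each $Q_\pi$ is adapted, so the limit is too. If $\sigma\subseteq\pi$, the right side of (5.4) bounds $\sum_{r\in\sigma}\|\Delta_rQ_\pi\|_1$. Passing to the limit in $\pi$ proves the variation estimate. The last assertion is Lemma 2.2. ∎

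*Proof of Theorem 1.1.* Apply Lemma 3.2 and Theorem 5.2. In the continuous case, the limit is a uniform limit of continuous functions. A term involving a bounded-variation summand $A$ of $X$ is at most a constant times $\max_s\|\Delta_sY^t\|_2\sum_s\|\Delta_sA^t\|_2$, which tends to zero with the mesh. The bounded-variation summand of $Y$ is treated in the same way. ∎

For the ordinary product, no extra integrability of the finite variation parts is needed.

**Corollary 5.3.** *For any two semimartingales $X,Y$ over $\mathcal A$, the sums $\sum_{s\in\pi}\Delta_sX^t\,\Delta_sY^t$ converge along refinement in $L^{1/2}$, and hence in measure, uniformly in $t$.*

*Proof.* Hölder's inequality for a row times a column gives

$$\Big\|\sum_kx_ky_k\Big\|_{1/2}\le\Big\|\Big(\sum_kx_kx_k^*\Big)^{1/2}\Big\|_1\,\Big\|\Big(\sum_ky_k^*y_k\Big)^{1/2}\Big\|_1.$$

For the increments of a process $M+A$, either kind of factor is at most $v_2(M)+v_1(A)$. By approximation, we may therefore assume that the martingale parts are bounded and that the other parts lie in $\mathcal D$.

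Expand the product into four terms. Two converge by Steps 1 and 3 above. For the mixed terms, approximate the martingale uniformly using Theorem 3.3, and apply (5.3) and Step 2. ∎

### 5.2. Application: Burkholder–Davis–Gundy inequalities

Identify a martingale with its terminal value $x\in L^p(\mathcal A_T)$. Put

$$N_{p,\pi}(x)=\|c_\pi(x)\|_{p/2}^{1/2},\qquad\|x\|_{(p)}=\sup_\pi N_{p,\pi}(x).$$

We use two results of Pisier and Xu [PX2]. First, for $x\in L^p$, the inequalities of Theorem 1.2 hold with $N_{p,\pi}$ in place of $N_p$, with constants independent of $\pi$ and of the algebra. In (ii), the infimum is then over all decompositions in $L^p$. Second, Stein's inequality holds: for $1<p<\infty$ and increasing times $t_k$,

$$\Big\|\Big(\sum_k|\mathbb E_{t_k}a_k|^2\Big)^{1/2}\Big\|_p\le C_p\Big\|\Big(\sum_k|a_k|^2\Big)^{1/2}\Big\|_p.$$

Below, $C_p$ may change from line to line.

Decompositions as in the next lemma are due to Junge and Perrin [JP], building on Randrianantoanina's use of triangular truncation [Ra]. We include a short proof.

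**Lemma 5.4.** *If $1<p<2$ and $x\in L^2(\mathcal A_T)$, then $x=y+z$ with $y,z\in L^2(\mathcal A_T)$ and $\|y\|_{(p)}+\|z^*\|_{(p)}\le C_p\|x\|_p$.*

*Proof.* Assume $\|x\|_p=1$, and fix $\pi=\{t_k\}$. Let $\mathsf D_0=\mathbb E_0$, $\mathsf D_k=\mathbb E_{t_k}-\mathbb E_{t_{k-1}}$, and $d_k=\mathsf D_kx$. By [PX2], we can write $d_k=y_k+z_k$ so that

$$a=\Big(1+\sum_ky_k^*y_k+\sum_kz_kz_k^*\Big)^{1/2}$$

satisfies $\|a\|_p\le C_p$. The operator $b=a^{p/2-1}$ is bounded and injective, and

$$\sum_k\big(\|y_kb\|_2^2+\|bz_k\|_2^2\big)\le\|a\|_p^p.$$

Let $L$ and $R$ be left and right multiplication by $b$ on $L^2$. They are commuting, positive, and injective, and $LRd_k=L(y_kb)+R(bz_k)$. Let $P$ be their joint spectral projection for $\{R\le L\}$. Then $RP=LK$ for a contraction $K$, so $RPd_k=P(y_kb)+K(bz_k)$. Hence

$$\|(Pd_k)b\|_2\le\|y_kb\|_2+\|bz_k\|_2.$$

Symmetrically, $\|b\,(1-P)d_k\|_2$ has the same bound. By Hölder's inequality with $b^{-1}\in L^{2p/(2-p)}$, the column $(Pd_k)_k$ and the row $((1-P)d_k)_k$ both have $L^p$ norm at most $\sqrt2\|a\|_p$.

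Set $y^\pi=\sum_k\mathsf D_kPd_k$. Then $\|y^\pi\|_2\le\|x\|_2$, and Stein's inequality gives

$$N_{p,\pi}(y^\pi)+N_{p,\pi}\big((x-y^\pi)^*\big)\le C_p.$$

If $\sigma\subseteq\pi$, then $N_{p,\sigma}(y)\le C_pN_{p,\pi}(y)$ for every $y$. To see this, apply $\|\xi\|_p\le C_pN_{p,\pi}(\xi)$ in a matrix algebra over $\mathcal A$ to the column $\xi$ of martingale differences of $y$ along $\sigma$.

Finally, let $y$ be a weak cluster point of $(y^\pi)$ in $L^2$, and let $z=x-y$. Each $N_{p,\sigma}$ is weakly lower semicontinuous on $L^2$, so the desired bound follows. ∎

*Proof of Theorem 1.2.* For $p>1$, Hölder's inequality gives

$$\|c_\pi(x)-c_\pi(y)\|_{p/2}\le2\|x-y\|_{(p)}\big(\|x\|_{(p)}+\|y\|_{(p)}\big).$$

Hence convergence of $c_\pi$ in $L^{p/2}$ is preserved under $\|\cdot\|_{(p)}$-limits.

(i) For $x\in\mathcal A_T$, the net $c_\pi(x)$ converges in $L^1$ by Theorem 5.2, and it is bounded in every $L^r$ with $r<\infty$ by [PX2]. So it converges in $L^{p/2}$. Since $\|\cdot\|_{(p)}\le\alpha_p\|\cdot\|_p$, the same is true for all $x\in L^p$, and the discrete inequalities pass to the limit.

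It remains to show that $x\in L^2$ lies in $L^p$ if $p>2$ and both $N_p(x)$ and $N_p(x^*)$ are finite. Let $q$ be the conjugate exponent and $y\in L^2(\mathcal A_T)$. By Theorem 5.2, the sums $\sum_k(\mathsf D_kx)^*\mathsf D_ky$ converge in $L^1$ to some $g$. We have $\mathbb E[g]=\mathbb E[x^*y]$ and

$$\begin{pmatrix}c(x)&g\\g^*&c(y)\end{pmatrix}\ge0.$$

Thus $g=c(x)^{1/2}k\,c(y)^{1/2}$ for a contraction $k$, and $|\mathbb E[x^*y]|\le N_p(x)N_q(y)$. Taking adjoints, we also get $|\mathbb E[x^*z]|\le N_p(x^*)N_q(z^*)$ for $z\in L^2(\mathcal A_T)$. By Lemma 5.4, the functional $w\mapsto\mathbb E[x^*w]$ on $\mathcal A_T$ is $\|\cdot\|_q$-bounded. Therefore $x\in L^p$.

(ii) The inequality $\|x\|_p\le C_p(N_{p,\pi}(y)+N_{p,\pi}(z^*))$ for $x=y+z$ passes to the limit. Conversely, write $x=\sum_nx_n$ with $x_n\in L^2(\mathcal A_T)$ and $\sum_n\|x_n\|_p\le2\|x\|_p$. Split $x_n=y_n+z_n$ by Lemma 5.4. The series $y=\sum y_n$ and $z^*=\sum z_n^*$ converge in $L^p$ and in $\|\cdot\|_{(p)}$. Their partial sums lie in $L^2$, where Theorem 5.2 applies. Hence $c_\pi(y)$ and $c_\pi(z^*)$ converge in $L^{p/2}$, and $N_p(y)+N_p(z^*)\le2C_p\|x\|_p$. ∎

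### 5.3. Examples

In both examples, $T=1$.

**Example 5.5 (The hypothesis on $\Lambda$).** Let all three algebras be $L^\infty(\Omega)$, filtered by a Brownian motion $W$ and an independent Poisson process $N$ of rate one. Put $\tilde N(t)=N(t)-t$, and let $X$ be either $W$ or $\tilde N$.

The map $I(g)=\int_0^1g\,d\tilde N$ is bounded from $L^r[0,1]$ to $L^r(\Omega)$ for $1\le r<\infty$, as one sees by conditioning on $N(1)$. Define a contraction $\kappa\colon L^2(\Omega)\to L^2[0,1]$ by

$$\int_0^1(\kappa x)\,g\,dt=\mathbb E\Big[x\int_0^1g\,dX\Big].$$

Then $\kappa\mathbb E_ux=1_{[0,u]}\kappa x$ and $\kappa(X(b)-X(a))=1_{(a,b]}$.

Let $U$ be the operator on $L^2(\mathbb R_+)$ that multiplies Laplace transforms by $z^{-i}$. This function is bounded and holomorphic on the right half-plane. Hence $U$ is bounded and causal, meaning that $1_{[0,u]}U=1_{[0,u]}U1_{[0,u]}$. Comparing Laplace transforms shows that

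$$(U1_{(a,b]})(t)=\frac{(t-a)^i}{\Gamma(1+i)}\qquad(a<t\le b).$$

Define

$$\Lambda[x,y]=I\big((U\kappa x)\cdot\kappa y\big).$$

This map is bounded from $L^2\times L^2$ to $L^1$. Causality gives $\mathbb E_u\Lambda[x,y]=\Lambda[\mathbb E_ux,\mathbb E_uy]$ for all $x,y,u$, so the constant process $\Lambda$ is adapted.

For the partition $\pi_n$ into $n$ equal intervals, on the event $\{N(1)=0\}$,

$$Q_{\pi_n}(\Lambda;X,X)(1)=-n\int_0^{1/n}\frac{t^i}{\Gamma(1+i)}\,dt=-\frac{n^{-i}}{\Gamma(2+i)}.$$

So the sums do not converge in probability, even along dyadic partitions.

For $X=W$, the approximability hypothesis of [JKN1] holds [JKN1, §3.2]. For $X=\tilde N$, the map $\kappa$ is the transpose of $I$ and is therefore $L^p$-bounded for $1<p<\infty$. So is $U$, by Mikhlin's multiplier theorem. In this case, $\Lambda$ is bounded from $L^p\times L^q$ to $L^r$ whenever $1<p,q<\infty$ and $1/p+1/q=1/r\le1$. The endpoint exponents in the definition of $\mathbb B_2$ are therefore essential to Theorem 1.1.

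**Example 5.6 (Square integrability).** Let $\mathcal R$ be the hyperfinite $\mathrm{II}_1$ factor, and let $\mathcal A_t=L^\infty(\mathscr F_t)\bar\otimes\mathcal R$, where $(\mathscr F_t)$ is the filtration of a Brownian motion $W$. For $m\ge1$, choose a unital system of $2^m\times2^m$ matrix units $e^{(m)}_{jk}$ in $\mathcal R$. Divide $[1-2^{1-m},1-2^{-m}]$ into $2^m$ equal intervals $I_{m,j}$, and put

$$M_m(t)=\sum_j|I_{m,j}|^{-1/2}\Big(\int_0^t1_{I_{m,j}}\,dW\Big)\otimes e^{(m)}_{1j}.$$

Then $M_m(1)M_m(1)^*=\chi\otimes e^{(m)}_{11}$, where $\chi$ is a chi-squared variable with mean $2^m$. So $\|M_m(1)\|_p\le2^{m(1/2-1/p)}$ for $1\le p<2$. It follows that $M=\sum_mM_m$ is an $L^p$-continuous martingale for every such $p$.

On $[0,1-2^{-m}]$, the sums $\sum|\Delta_sM|^2$ converge to $\sum_{l\le m}\sum_je^{(l)}_{jj}=m\cdot1$. A limit in measure of the sums over $[0,1]$ would thus dominate $m\cdot1$ for every $m$, which is impossible.

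## 6. Itô's formula

### 6.1. Adapted $C^2_b$ maps

To cover bounded and unbounded processes together, we allow domains in $L^2$. The subscript $\beta$ selects either a whole space or its self-adjoint part. Maps of self-adjoint arguments are extended complex-multilinearly. Tuples are treated by taking direct sums of algebras.

**Definition 6.1.** Let $\mathcal U\subseteq L^2(\mathcal A)_\beta$ be convex.

(i) A map $G\colon\mathcal U\to\mathbb B_k$ is **adapted** if $G(x)$ is $t$-adapted for all $t$ and all $x\in\mathcal U\cap L^2(\mathcal A_t)$. It is **regular** if it is adapted and bounded, and there is a constant $C$ with

$$|||G(x)-G(y)|||\le C\|x-y\|_\infty,\qquad\|G(x)-G(y)\|_{\infty,\dots,\infty;1}\le C\|x-y\|_1.$$

(ii) A map $F\colon\mathcal U\to L^1(\mathcal B)$ is **adapted $C^2_b$** if it sends $\mathcal U\cap L^2(\mathcal A_t)$ into $L^1(\mathcal B_t)$ for all $t$, and there are bounded adapted maps $DF\colon\mathcal U\to\mathbb B_1$ and $D^2F\colon\mathcal U\to\mathbb B_2$, with $D^2F(x)$ symmetric, such that

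$$\begin{aligned}F(x+h)-F(x)&=\int_0^1DF(x+rh)[h]\,dr,\\ DF(x+h)[k]-DF(x)[k]&=\int_0^1D^2F(x+rh)[h,k]\,dr.\end{aligned}\tag{6.1}$$

Here $x,x+h\in\mathcal U$ and $k\in L^2(\mathcal A)$, and the integrals are Bochner integrals in $L^1$.

(iii) A process $X$ is **well inside** $\mathcal U$ if there is an $\varepsilon_0>0$ such that $X(t)+z\in\mathcal U$ for all $t$ and all $z\in\mathcal A_\beta$ with $\|z\|_\infty\le\varepsilon_0$.

Closed $L^p$ balls are closed and convex in $L^1$, so the second identity in (6.1) implies that $DF$ is regular.

**Lemma 6.2.** *If a semimartingale $X$ is well inside $\mathcal U$, and $G\colon\mathcal U\to\mathbb B_k$ with $k\in\{1,2\}$ is a uniform limit of regular maps, then $G(X)$ is admissible.*

*Proof.* We may assume that $G$ is regular. Take $V$ from Theorem 3.3 with $\varepsilon\le\varepsilon_0$. Then $G(V)$ is adapted and tame, with $w(G(V))\le Cv_1(V)$. Moreover, $|||G(X(t))-G(V(t))|||\le C\varepsilon$ for all $t$. ∎

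### 6.2. The formula

For $h\in L^2$, let $h^{>\varepsilon}=h\,1_{(\varepsilon,\infty)}(|h|)$. We call $X$ **jump-free** if it satisfies the Lindeberg condition

$$\lim_\pi\sum_{s\in\pi}\|(\Delta_sX)^{>\varepsilon}\|_2^2=0\qquad(\varepsilon>0).$$

This is akin to the vanishing variation condition in [JZ]. Define

$$\rho(x,h)=F(x+h)-F(x)-DF(x)[h]-\tfrac12D^2F(x)[h,h],$$

$$J_\pi^\varepsilon(t)=\sum_{s\in\pi}\rho\big(X(s_-),(\Delta_sX^t)^{>\varepsilon}\big),$$

$$\omega(\delta)=\sup\big\{\|D^2F(X(t)+z)-D^2F(X(t))\|_{2,2;1}:\ t\in[0,T],\ z\in\mathcal A_\beta,\ \|z\|_\infty\le\delta\big\}.$$

For $\varepsilon>0$, the sum $J^\varepsilon_\pi$ plays the role of the classical sum of $\rho(X(s-),X(s)-X(s-))$ over jumps larger than $\varepsilon$.

**Theorem 6.3.** *Let $F$ be adapted $C^2_b$ on $\mathcal U$, and let $X$ be an $L^2$-semimartingale well inside $\mathcal U$. Then $\int DF(X_-)[dX]$ exists, and $F(X)$ is a semimartingale. Assume in addition that either*

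*(a) $D^2F$ is a uniform limit of regular maps, or*

*(b) $X$ is jump-free and $\omega(\delta)\to0$ as $\delta\to0$.*

*Then $Q_\pi(D^2F(X);X,X)$ converges, and*

$$F(X)=F(X(0))+\int DF(X_-)[dX]+\frac12\int D^2F(X_-)[dX,dX]+J,\tag{6.2}$$

*where $J$ is determined by*

$$\lim_{\varepsilon\to0}\ \limsup_\pi\|J-J^\varepsilon_\pi\|_{\mathcal L}=0.\tag{6.3}$$

*If $X$ is jump-free, then $J=0$.*

*Proof.* Let $K=\sup_{\mathcal U}|||D^2F|||$. Write $S_\pi=S_\pi(DF(X),X)$ and $Q_\pi=Q_\pi(D^2F(X);X,X)$. By Lemma 6.2 and Theorem 4.3, $S_\pi$ converges to a semimartingale. By (6.1),

$$\|F(x+h)-F(x)-DF(x)[h]\|_1\le\tfrac K2\|h\|_2^2,\qquad\|\rho(x,h)\|_1\le K\|h\|_2^2.\tag{6.4}$$

Summing the first estimate and passing to the limit shows that the adapted process $F(X)-\lim_\pi S_\pi$ has $v_1$ at most $\frac K2v_2(X)^2$. So $F(X)$ is a semimartingale. Telescoping gives

$$F(X)=F(X(0))+S_\pi+\tfrac12Q_\pi+J^0_\pi.\tag{6.5}$$

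We now compare $J_\pi^0$ with $J_\pi^\varepsilon$. Let $0<\varepsilon<\delta\le\varepsilon_0$, $x=X(s_-)$, and $h=\Delta_sX^t$. Put $b=h^{>\varepsilon}$ and $a=h-b$, so that $\|a\|_\infty\le\varepsilon$. Define

$$\theta(g)=DF(x+g)[a]-DF(x)[a]-D^2F(x)[g,a].$$

For $r\in[0,1]$, the point $x+b+ra=x+h-(1-r)a$ lies in $\mathcal U$, because $x+h$ is a value of $X$. By (6.1) and symmetry,

$$\rho(x,h)-\rho(x,b)=\int_0^1\theta(b+ra)\,dr.$$

Let $g=b+ra$ and $g'=g-h^{>\delta}$. Then $\|g'\|_\infty\le\delta$ and $\|g'\|_2\le\|h\|_2$. Two more applications of (6.1) give

$$\|\theta(g')\|_1\le\omega(\delta)\|h\|_2^2,\qquad\|\theta(g)-\theta(g')\|_1\le2K\|h^{>\delta}\|_1\|a\|_\infty\le\frac{2K\varepsilon}{\delta}\|h\|_2^2.$$

Take $\delta=\sqrt\varepsilon$ and sum over $s$. For small $\varepsilon$, we obtain

$$\sup_\pi\|J^0_\pi-J^\varepsilon_\pi\|_{\mathcal L}\le\big(\omega(\sqrt\varepsilon)+2K\sqrt\varepsilon\big)\,v_2(X)^2.\tag{6.6}$$

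The right side tends to zero with $\varepsilon$ in both cases, since in case (a) the map $D^2F$ is uniformly continuous for the operator norm.

In case (a), $Q_\pi$ converges by Lemma 6.2 and Theorem 5.2. By (6.5), $J^0_\pi$ converges to a process $J$ satisfying (6.2), and (6.6) gives (6.3).

If $X$ is jump-free, then (6.4) and the Lindeberg condition, applied to the refinements $\pi\cup\{t\}$, show that $J^\varepsilon_\pi\to0$ in $\mathcal L$ for each small $\varepsilon>0$. By (6.6), $J^0_\pi\to0$. Now (6.5) shows that $Q_\pi$ converges and that (6.2) holds with $J=0$. ∎

**Remark 6.4.** For processes with jumps, we do not know whether (a) can be weakened to $\omega(0+)=0$. The only missing point is the convergence of $Q_\pi$ by itself. The proof shows that $\frac12Q_\pi+J^0_\pi$ converges for every adapted $C_b^2$ map.

### 6.3. Examples

**Example 6.5 (Norm-continuous processes).** Let $X$ be $L^\infty$-decomposable, and let $F$ be adapted $C^2$ on an open set containing its range, in the sense of [JKN1]. The range is compact in operator norm. Hence $DF$ and $D^2F$ are bounded on a uniform neighborhood of it, and $\omega(0+)=0$. Also, $X$ is jump-free.

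Divide $[0,T]$ into intervals on each of which $X$ is well inside a ball contained in that neighborhood. Applying case (b) on each interval recovers the Itô formula of [JKN1, §1.2].

**Example 6.6 (Trace smooth maps).** Let $\mathcal U$ be an operator-norm ball. For a trace $*$-polynomial $P$, each derivative $D^kP\colon\mathcal U\to\mathbb B_k$ is bounded and adapted [JKN1, §6.3]. Integrating $D^3P$ along segments shows that $D^2P$ is regular.

Consequently, (a) holds for every $C^2$ map whose derivatives of orders $0,1,2$ are uniform limits of trace $*$-polynomial maps on balls. By [JKN1, §§6.3–6.4], this includes the functions in Theorem 1.3(i). A bounded semimartingale is well inside a sufficiently large ball, so Theorem 1.3(i) follows. In particular, the formula applies to the free Poisson process.

**Example 6.7 (Unbounded processes).** Let $\mathcal U=L^2(\mathcal A)_{\rm sa}$, and let $F$ be as in Theorem 1.3(ii). Define

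$$DF(x)[h]=\int\!\!\int_0^1i\xi\,e^{ir\xi x}he^{i(1-r)\xi x}\,dr\,\mu(d\xi),$$

$$D^2F(x)[h,k]=-\int\xi^2\!\!\iint\big(e^{ir_1\xi x}he^{ir_2\xi x}ke^{ir_3\xi x}+e^{ir_1\xi x}ke^{ir_2\xi x}he^{ir_3\xi x}\big)\,dr_1\,dr_2\,\mu(d\xi),$$

where the inner integral is over $r_1,r_2\ge0$ with $r_3=1-r_1-r_2\ge0$. These maps are bounded and adapted.

Duhamel's formula

$$e^{iy}-e^{ix}=i\int_0^1e^{iry}(y-x)e^{i(1-r)x}\,dr$$

extends to $x,y\in L^2_{\rm sa}$ by truncation. It gives $\|e^{iy}-e^{ix}\|_p\le\|y-x\|_p$ for $1\le p\le\infty$. By dominated convergence, $F(x)$, $DF(x)[h]$, and $D^2F(x)[h,k]$ are therefore jointly continuous from $L^2$ arguments to $L^1$. The identities (6.1) hold for bounded arguments [JKN1, §6.1], so they hold in general.

The same Lipschitz bound shows that $D^2F$ is regular when $\mu$ has compact support. Truncating $\mu$ then gives (a), and Theorem 1.3(ii) follows from Lemma 3.2 and Theorem 6.3.
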